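\documentclass[12pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\Lev}{\mathcal{L}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\ptilde}{(\widetilde{P})}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Invariance of Stein neighborhood bases]{A Smoothness Threshold for the
Holomorphic Invariance of Stein Neighborhood Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: Primary 32T20; Secondary 32H40, 32U10}
\keywords{Stein neighborhood basis, worm domain, biholomorphic invariance}

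\begin{abstract}
We construct two biholomorphic bounded pseudoconvex domains in $\C^2$ with $C^{1,\alpha}$
boundaries such that one closure has a strong Stein neighborhood basis and the other has no Stein
neighborhood basis at all. This can be done for every $\alpha<(\sqrt5-1)/2$, and the exponent is
sharp among worm domains. Both facts follow from an exact determination of when worms with
different windings can be biholomorphic. We also show that property $\ptilde$ yields a Stein
neighborhood basis when the boundary is only Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}

The closure of a bounded domain $\D\subset\C^n$ has a \emph{Stein neighborhood basis} if each of
its neighborhoods contains a pseudoconvex one. The worm domain of Diederich and Forn\ae ss
\cite{DF} shows that smoothness and pseudoconvexity of $\D$ do not guarantee this. Its boundary
contains an annulus along which the normal vector turns. Bedford and Forn\ae ss \cite{BF}
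identified the total angle of turning, which we call the \emph{winding}, as the deciding quantity.
The critical value is $\pi$.

Following \c{S}ahuto\u{g}lu \cite{Sah}, we say that $\Dc$ has a \emph{strong Stein neighborhood
basis} if, for some defining function $\rho$, the sets $\{\rho<\varepsilon\}$ are pseudoconvex for
all small $\varepsilon\ge0$. The definition makes sense for $C^1$ boundaries and $C^1$ defining
functions. For smooth domains he proved that this property is preserved by biholomorphisms that
extend smoothly to the boundary; Yum \cite{Y1,Y2} later measured it by an index and showed that
the index is a CR invariant. Two questions are raised in \cite{Sah}: whether the assumption of
extendibility can be dropped, and whether a Stein neighborhood basis is preserved by arbitrary
biholomorphisms. The difficulty is that these properties concern the exterior of the domain, where
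the map is not defined.

The counterexample to invariance given in \cite{Sah} is the Hartogs triangle, whose boundary is
not even a topological manifold. We show that invariance also fails for domains with differentiable
boundaries, and we find exactly how much smoothness restores it among worms. Here a \emph{worm} is
a rotation invariant domain in $\C^2$ that is strictly pseudoconvex away from one boundary annulus
(see Definition \ref{DefWorm}). The following is a consequence of our main result, Theorem
\ref{MainThm}.

\begin{corollary}\label{Inv}
Let $\alpha_0=(\sqrt5-1)/2$.
\begin{itemize}
\item[i)] For $0<\alpha<\alpha_0$ there are biholomorphic worms $\D_1,\D_2$ with $C^{1,\alpha}$
boundaries such that $\Dc_1$ has a strong Stein neighborhood basis and $\Dc_2$ has no Stein
neighborhood basis.
\item[ii)] For each $k\ge1$ there is such a pair with $b\D_1$ of class $C^{k,1}$ and $b\D_2$ of
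class $C^{1,\alpha}$, where $\alpha=1/(2k(k+1))$.
\item[iii)] Biholomorphic worms with $C^{1,\alpha_0}$ boundaries have the same winding. If the
closure of one has a strong Stein neighborhood basis, then so does the closure of the other.
\end{itemize}
\end{corollary}

In iii) no boundary regularity of the map is assumed. It cannot be taken from Bell's extension
theorem \cite{Bell}, because Condition R fails on the classical worms \cite{Ch}. The mechanism
behind i) can be seen on the nonsmooth model domains of Kiselman \cite{Ki} and Barrett \cite{Ba2}.

\begin{example}\label{Ex}
For $\gamma>0$ the domains
\begin{align*}
M_1&=\{0<\log|z|<\pi/\gamma,\ \im(we^{-i\log|z|})>0\},\\
M_2&=\{0<\log|z|<\pi,\ \im(we^{-i\gamma\log|z|})>0\}
\end{align*}
have windings $\pi/\gamma$ and $\pi\gamma$, and $F(z,w)=(z^{-1}w^{-i},w^\gamma)$ maps $M_1$
biholomorphically onto $M_2$. Each model is bounded by two ``walls'' $\{|z|=\mathrm{const}\}$ and
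two ``floors'' swept out by the rotating boundary rays. The map $F$ exchanges walls and floors.
\end{example}

To make the boundary differentiable along $\{w=0\}$, one has to bend the walls outward by a
definite amount, while the floors may move only a little. As the walls of each domain are the
floors of the other, the two requirements compete. This is the origin of $\alpha_0$.

Earlier examples of biholomorphisms with bad boundary behavior were given by Fridman \cite{Fr} for
piecewise smooth domains and by Barrett \cite{Ba1} in complex manifolds. Automorphisms of the
classical worm were studied by Chen \cite{Chen} and Xerakia \cite{Xe}, and a $C^{1,1}$ modification
of the worm was used by Simon and Stens\o nes \cite{SS} for a different question about
neighborhood bases. We stress that the questions of \cite{Sah} are not settled here for general
$C^\infty$ domains: our counterexamples have finite smoothness, and our invariance theorem is
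restricted to worms.

Section \ref{sec2} fixes the terminology. Section \ref{sec3} contains the statement of Theorem
\ref{MainThm} and of a complementary positive result for Lipschitz domains, Theorem \ref{Lip}.
Theorem \ref{MainThm} and Corollary \ref{Inv} are proved in Section \ref{sec4}, and Theorem
\ref{Lip} in Section \ref{sec5}.

\section{Notation and Definitions}\label{sec2}

A function or a boundary has \emph{order} $\kappa>1$ if it is of class $C^{k,\alpha}$ with
$k+\alpha=\kappa$ and $0<\alpha\le1$. Thus order $2$ means $C^{1,1}$. ``Smooth'' means $C^\infty$.
We write $\Lev_\phi(z;W)=\sum\phi_{z_j\bar z_k}(z)W_j\overline W_k$ and
$W(\phi)=\sum\phi_{z_j}W_j$. The maps $(z,w)\mapsto(e^{it}z,w)$, $t\in\R$, are called
\emph{rotations}.

Consider a bounded pseudoconvex domain $\D$, with $\Dc\subset\C^*\times\C$, that has the following
properties:
\begin{itemize}
\item[a)] $\D$ is invariant under rotations and does not meet $\{w=0\}$;
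\item[b)] $\Dc\cap\{w=0\}$ is an annulus $A=\{a\le\log|z|\le b,\ w=0\}$ with $a<b$;
\item[c)] $b\D$ has order $\kappa$, and is smooth and strictly pseudoconvex outside $A$.
\end{itemize}
Put $x=\log|z|$ and let $G\subset\R\times\C$ be the image of $\D$ in the variables $(x,w)$.
Averaging over rotations gives a defining function $r(x,w)$ of order $\kappa$. The function
$r(x,0)$ is nonnegative and vanishes exactly on $[a,b]$, so the gradient of $r$ along $A$ points in
the $w$ direction. Hence, for $x$ near $[a,b]$,
\begin{equation}\label{taylor}
r(x,w)=r(x,0)-m(x)|w|\sin(\arg w-\theta(x))+O(|w|^{\min(\kappa,2)}),
\end{equation}
where $m>0$ and $\theta$ are continuous.

\begin{definition}\label{DefWorm}
The \emph{winding} of $\D$ is $\beta=|\theta(b)-\theta(a)|$. We call $\D$ a \emph{worm of order
$\kappa$} if it satisfies a), b), c) and $\beta>0$.
\end{definition}

The domains of \cite{DF} are worms of every order. Let
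\[
P=\{(x,\tau):a<x<b,\ \theta(x)<\tau<\theta(x)+\pi\}.
\]
Formula \eqref{taylor} has two immediate consequences, which we use repeatedly.
\begin{itemize}
\item[(P1)] If $(x,\tau)$ ranges over a compact subset of $P$, then $(x,se^{i\tau})\in G$ for all
small $s>0$.
\item[(P2)] On the part of $\overline G$ where $|w|$ is small and nonzero, $\arg w$ has a
continuous branch $\tau$ such that $\dist((x,\tau),P)\to0$ uniformly as $w\to0$.
\end{itemize}

\section{Statement of the Main Theorem}\label{sec3}

\begin{theorem}\label{MainThm}
Let $\kappa_1,\kappa_2\in(1,2]$, and let $\beta_1\neq\beta_2$ be positive numbers. The following
are equivalent:
\begin{itemize}
\item[i)] some worm of order $\kappa_1$ and winding $\beta_1$ is biholomorphic to some worm of
order $\kappa_2$ and winding $\beta_2$;
\item[ii)] $\beta_1\beta_2=\pi^2$, \ $\kappa_2(\kappa_1-1)\beta_1\le\pi$, \ and \
$\kappa_1(\kappa_2-1)\beta_2\le\pi$.
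\end{itemize}
The implication ii)$\Rightarrow$i) holds for all $\kappa_1,\kappa_2>1$.
\end{theorem}

So the only way a biholomorphism can change the winding is by $\beta\mapsto\pi^2/\beta$, which
always crosses the critical value.

Our second result shows that low regularity alone does not destroy Stein neighborhood bases.
Consider the following condition: for each $M>0$ there is a smooth real function $\phi$ near $b\D$
with
\begin{equation}\label{PT}
\Lev_\phi(z;W)\ge|W(\phi)(z)|^2+M\|W\|^2,\qquad z\in b\D,\ W\in\C^n.
\end{equation}
It follows at once from McNeal's property $\ptilde$ \cite{McN}, and hence from Catlin's property
$(P)$ \cite{Cat}.

\begin{theorem}\label{Lip}
Let $\D\subset\C^n$ be a bounded pseudoconvex domain with Lipschitz boundary that satisfies
\eqref{PT}. Then there are $C,N>0$ and a continuous plurisubharmonic function $V$ near $\Dc$ with
\[
C^{-1}\dist(z,\D)^N\le V(z)\le C\dist(z,\D)^N.
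\]
In particular, the sets $\{V<\varepsilon\}$ give a Stein neighborhood basis for $\Dc$.
\end{theorem}

That property $(P)$ gives a Stein neighborhood basis is due to Sibony \cite{Sib} for smooth
boundaries and to Harrington \cite{Har} for $C^1$ boundaries.

\section{Proof of Theorem \ref{MainThm} and Corollary \ref{Inv}}\label{sec4}

In the first three lemmas $\D$ is a worm with winding $\beta$. The first two adapt well-known
arguments for smooth domains \cite{DF,BF,FN,Ba2}.

\begin{lemma}\label{affine}
The function $\theta$ is affine on $[a,b]$.
\end{lemma}

\begin{proof}
Let $M=\{(z,se^{i\tau}):s>0,\ (\log|z|,\tau)\in P\}$ and $\D^s=\{(z,w):(z,sw)\in\D\}$. By (P1) and
(P2), $\dist(\cdot,b\D^s)\to\dist(\cdot,bM)$ locally uniformly on $M$ as $s\to0$. Hence $M$ is
pseudoconvex. In the coordinates $(\log z,\log w)$ it lifts to a tube with base $P$. By Bochner's
tube theorem $P$ is convex, so $\theta$ is both convex and concave.
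\end{proof}

After a change of variables $(z,w)\mapsto(\lambda z^{\pm1},e^{it}w)$, we may and will assume that
\[
a=0,\qquad\theta(x)=cx\ \text{ on }[0,b],\qquad c=\beta/b.
\]

\begin{lemma}\label{tri}
The closure $\Dc$ has a strong Stein neighborhood basis if and only if $\beta<\pi$. If $\beta>\pi$,
it has no Stein neighborhood basis.
\end{lemma}

\begin{proof}
Let $\beta<\pi$. On $A$, the derivative of $r$ in the direction $v=(0,-ie^{i\beta/2})$ is
$m(x)\cos(\beta/2-cx)>0$. So there is a smooth compactly supported vector field that points
strictly outward along $b\D$ and equals $v$ near $A$. Let $\varphi_t$ be its flow. The equation
$\rho(\varphi_t(p))=t$, $p\in b\D$, gives a defining function with $\{\rho<t\}=\varphi_t(\D)$ for
small $t$. Near $A$ the map $\varphi_t$ is a translation. The rest of $b\D$ is compact and strictly
pseudoconvex, and stays so for small $t$. Thus $\varphi_t(\D)$ is pseudoconvex.

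Let $\beta>\pi$. Fix a small $\eta>0$ and consider the annuli
\[
A_t=\{0\le cx\le\pi+2\eta,\ w=te^{i\eta}\}.
\]
We have $A_0\subset\Dc$. By \eqref{taylor}, for small $t>0$ both boundary circles of $A_t$ lie in
$\D$, while the circle $cx=\pi/2+\eta$ lies outside $\Dc$. By the continuity principle, every
pseudoconvex neighborhood of $\Dc$ contains all of these annuli.

Let $\beta=\pi$, and use the same annuli with $\eta=0$. Any defining function $\rho$ is
$O(t^{\kappa'})$ on $bA_t$, where $\kappa'=\min(\kappa,2)>1$. If its small sublevel sets were
pseudoconvex, the continuity principle would give $\rho\le Ct^{\kappa'}$ on $A_t$. But $\rho$ is
comparable to $t$ on the circle $cx=\pi/2$ of $A_t$.
\end{proof}

A \emph{fiber} over $w$ is a connected component of $\{x:(x,w)\in G\}$. Let $\RS$ be the set of all
fibers. We write a fiber as $(x_-,x_+)$ and set $L=x_+-x_-$.

Suppose that a line $\{w=w_0\ne0\}$ is tangent to $bG$ at some point. Then $\partial/\partial z$ is
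complex tangential there, and strict pseudoconvexity shows that the line leaves $\overline G$ on
both sides of the point. Consequently the line crosses $bG$ transversally at both endpoints of
every fiber. Distinct fibers over $w_0$ therefore have disjoint closures, and the endpoints depend
smoothly on $w$. This makes $\RS$ a connected Hausdorff Riemann surface with local coordinate $w$.
It is hyperbolic because $w$ is bounded. Rotation invariant holomorphic functions on $\D$ are
locally independent of $z$, so they are holomorphic functions on $\RS$.

For $0<\tau<\pi+\beta$, the slice of $P$ at height $\tau$ has endpoints
\[
x_-^0(\tau)=\max(0,(\tau-\pi)/c),\qquad x_+^0(\tau)=\min(b,\tau/c).
\]
Put $L^0=x_+^0-x_-^0$.

\begin{lemma}\label{end}
For each compact interval $K\subset(0,\pi+\beta)$, some half-strip
$S_K=\{\omega=\sigma+i\tau:\sigma<\sigma_K,\ \tau\in K\}$ embeds in $\RS$ with $w=e^\omega$. These
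embeddings agree on overlaps and have the following properties:
\begin{itemize}
\item[i)] $x_\pm(\sigma+i\tau)\to x^0_\pm(\tau)$ as $\sigma\to-\infty$, uniformly for $\tau\in K$;
\item[ii)] for each $\varepsilon>0$ there is a $K$ such that every sequence in
$\{L\ge\varepsilon\}$ that leaves all compact subsets of $\RS$ eventually lies in $S_K$, with
$\sigma\to-\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Send $\omega$ to the fiber over $e^\omega$ that contains the midpoint of
$(x_-^0(\tau),x_+^0(\tau))$. This fiber exists by (P1). The branch of $\arg w$ in (P2) equals
$\tau$ on it, so the map is injective. Property i) follows from (P1) and (P2).

Take a sequence as in ii). If $w\to w_0\ne0$ along a subsequence, we may assume that the fibers
converge to a nondegenerate segment in $\overline G$ over $w_0$. By the discussion above, no
interior point of this segment lies on $bG$. The subsequence then converges in $\RS$, which is
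excluded. So $w\to0$. By (P2), every limit of the fibers in the variables $(x,\tau)$ is a segment
of length at least $\varepsilon$ in a slice of $\overline P$. Its height satisfies
$L^0(\tau)\ge\varepsilon$, which confines $\tau$ to a compact subset of $(0,\pi+\beta)$. By (P1)
the fibers eventually contain the corresponding midpoints.
\end{proof}

\begin{lemma}\label{equiv}
If two worms $\D_1,\D_2$ are biholomorphic, then there is a biholomorphism between them of the form
$F=(z^{\pm1}g,h)$, where $g$ and $h$ are holomorphic and zero free on $\RS_1$.
\end{lemma}

\begin{proof}
By H.~Cartan's theorem, the automorphism group of a worm $\D$ is a Lie group. We claim that the
rotations form a maximal torus in it. It suffices to show that a circle group $T$ of automorphisms
commuting with the rotations consists of rotations.

The elements of $T$ have the form $(zg,h)$ with $g,h$ rotation invariant. So $T$ acts
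holomorphically on $\RS$ and preserves $L$. Fix $\tau$ and let $\sigma\to-\infty$. Since $T$ is
compact, the orbit of $\sigma+i\tau$ leaves every compact subset of $\RS$. By Lemma \ref{end}, it
eventually lies in a fixed half-strip, and its real part tends to $-\infty$. Such an orbit is
either a fixed point or a Jordan curve, which encloses a fixed point. Thus $T$ has at least two
fixed points. Lift the action to the universal covering disc, with the origin over the first fixed
point. We get a connected group of rotations of the disc that fixes every point over the second
one. So $T$ acts trivially on $\RS$. Then $h=w$ and $|g|=1$, so $g$ is constant. This proves the
claim.

In a connected Lie group, every compact subgroup is conjugate to a subgroup of a fixed maximal
compact subgroup \cite{Iw}. Hence all maximal tori are conjugate, and so every circle group of
automorphisms of $\D_2$ is conjugate to the rotation group. After composition with an automorphism
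of $\D_2$, a given biholomorphism therefore intertwines the rotation by $t$ with the rotation by
$\pm t$. It then has the stated form.
\end{proof}

The next lemma will show that the profile of a wall cannot be too close to a harmonic function.

\begin{lemma}\label{harm}
Write $w=t+iy$ and let $0<\lambda<\mu<1$. Let $u$ be a real $C^1$ function and $U$ a real harmonic
function, both defined near $0$ in every sector $\eta<\arg w<\pi-\eta$, $\eta>0$. Assume that, as
$w\to0$ in each such sector,
\[
u\to0,\qquad u_y\ge0,\qquad |u_t|\le o(1)u_y,\qquad u-U=O(|w|^\mu).
\]
Then $u(iy)=O(y^\lambda)$.
\end{lemma}

\begin{proof}
The function $f=U_y+iU_t$ is holomorphic. Average it against a smooth radial bump centered at $w$
whose radius is a small multiple of $|w|$, and integrate by parts in the term containing $U-u$.
This gives, in each sector,
\begin{equation}\label{fest}
\re f\ge-C|w|^{\mu-1},\qquad|\im f|\le o(1)|f|+C|w|^{\mu-1}.
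\end{equation}
Put $\psi(y)=y^{1-\lambda}|f(iy)|$. Suppose that $y_j\to0$ and $\psi(y_j)\ge1$, and let
$f_j(w)=f(y_jw)/|f(iy_j)|$. We have $|f_j(i)|=1$, and by \eqref{fest}, $\re f_j\ge-o(1)$ on compact
subsets of the upper half-plane. So the $f_j$ are locally bounded. By \eqref{fest} again, every
limit is real valued, hence constant. Therefore $y_jf'(iy_j)/f(iy_j)\to0$.

It follows that, for small $y$, we have $\psi'(y)>0$ whenever $\psi(y)\ge1$. Hence $\psi$ is
bounded near $0$. Since $U(iy)\to0$, integration gives $U(iy)=O(y^\lambda)$, and the same bound
holds for $u$.
\end{proof}

Our last lemma provides the boundary regularity in the construction.

\begin{lemma}\label{holder}
Let $0<\nu<1<\kappa\le q$ and $p=q/(\kappa-\nu)$. Let $g$ be smooth on $\R$, with $g(Y)=|Y|^\kappa$
for $Y\le-1$ and $g(Y)=-Y^\nu$ for $Y\ge1$. Define
\[
\Phi(y,w)=|w|^{p\kappa}g(y/|w|^p)\quad(w\ne0),\qquad\Phi(y,0)=\max(-y,0)^\kappa.
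\]
Then $\Phi$ has order $\kappa$ on $\{|y|\le1,\ |w|\le1\}\subset\R\times\C$, and $d\Phi=0$ on
$\{y\ge0,\ w=0\}$.
\end{lemma}

\begin{proof}
Put $t=|w|^p$. Since $p>1$, we have $t\le|w|$, and $d=\max(t,-y,\min(|w|,y))$ is a Lipschitz
function. Its zero set is $\{y\ge0,\ w=0\}$. Outside this set $\Phi$ is smooth, and
\begin{equation}\label{symb}
|\nabla^j\Phi|\le C_jd^{\kappa-j},\qquad j=0,1,\dots.
\end{equation}
Indeed, if $y\le-t$, then $d=|y|$ and $\Phi=|y|^\kappa$. If $|y|\le t$, then $d=t$, the function has
size $t^\kappa$, and each derivative costs a factor $1/t$ or $1/|w|\le1/t$. If $y\ge t$, then
$d=\min(|w|,y)$ and $-\Phi=t^{\kappa-\nu}y^\nu=|w|^qy^\nu$. This is at most $y^\kappa$ and at most
$|w|^\kappa$, and each derivative costs a factor $1/d$.

Let $k<\kappa\le k+1$. By \eqref{symb}, $\Phi$ is $C^k$ and its derivatives up to order $k$ vanish
on $\{d=0\}$. Consider two points at distance $\ell$. If $\ell$ is small compared with the value of
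$d$ at one of them, apply \eqref{symb} with $j=k+1$ along the segment between them. Otherwise
$d\le C\ell$ at both points, and we apply \eqref{symb} with $j=k$. In both cases the values of
$\nabla^k\Phi$ differ by $O(\ell^{\kappa-k})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
We first prove i)$\Rightarrow$ii). Subscripts $1$ and $2$ refer to the two worms. Let
$F=(z^{\pm1}g,h)$ be as in Lemma \ref{equiv}. It maps fibers onto fibers by
$x\mapsto\pm x+\log|g|$. So it induces a biholomorphism $H:\RS_1\to\RS_2$ with $L_2\circ H=L_1$.

\medskip\noindent\textit{Comparison of the Windings.}
By Lemma \ref{end}, $H$ maps the far end of each half-strip of $\RS_1$ into a half-strip of
$\RS_2$. We regard it there as a function of $\omega$. Its imaginary part is bounded, and
$\re H\to-\infty$ as $\sigma\to-\infty$. Let $\sigma_j\to-\infty$. After subtracting real constants
and passing to a subsequence, $H(\omega+\sigma_j)$ converges to a holomorphic map $H_\infty$ from
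$\{0<\tau<\pi+\beta_1\}$ to $\{0<\tau<\pi+\beta_2\}$ with
\[
L_2^0(\im H_\infty(\sigma+i\tau))=L_1^0(\tau).
\]
For small $\tau$ this forces $\im H_\infty$ to be $c_2\tau/c_1$ or $\pi+\beta_2-c_2\tau/c_1$. As
$\im H_\infty$ is harmonic, the same formula holds on the whole strip. Letting
$\tau\to\pi+\beta_1$, we find
\[
\frac{c_2}{c_1}=\gamma:=\frac{\pi+\beta_2}{\pi+\beta_1}.
\]
Thus $H'$ accumulates only at $\pm\gamma$ as $\sigma\to-\infty$. By connectedness it converges, and
the limit is $\gamma$ because $\re H\to-\infty$. Consequently, locally uniformly in $\tau$,
\begin{equation}\label{asym}
\re H=(\gamma+o(1))\sigma,\qquad\im H\to\gamma\tau.
\end{equation}
The same holds for $H^{-1}$, with $1/\gamma$ in place of $\gamma$.

If the exponent of $z$ in $F$ is $+1$, then $x_{2,-}\circ H-x_{1,-}=\log|g|$ is harmonic. Its limit
$x^0_{2,-}(\gamma\tau)-x^0_{1,-}(\tau)$ is then harmonic as well, so the two corners cancel. They
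are at $\tau=\pi/\gamma$ and $\tau=\pi$. This gives $\gamma=1$, contrary to $\beta_1\ne\beta_2$.
So the exponent is $-1$, and
\begin{equation}\label{flip}
x_{2,-}\circ H+x_{1,+}=\log|g|.
\end{equation}
Now the corners are at $\tau=\pi/\gamma$ and $\tau=\beta_1$. Hence $\gamma=\pi/\beta_1$, which is
equivalent to $\beta_1\beta_2=\pi^2$.

\medskip\noindent\textit{Comparison of a Wall with a Floor.}
On the half-strips of $\RS_2$ with $0<\tau<\pi$, regard $u=-x_{2,-}$ as a function of $w=t+iy$ in
the upper half-plane. All limits below are taken in sectors, as in Lemma \ref{harm}. We have
$u\to0$. Differentiating $r_2(-u(w),w)=0$ gives $(r_2)_x\nabla u=\nabla_wr_2$. Here $(r_2)_x<0$,
and the right side tends to $(0,-m_2(0))$. So $u_y>0$ and $u_t=o(1)u_y$.

Since $r_2(x,0)=O(|x|^{\kappa_2})$, formula \eqref{taylor} gives $\varepsilon,x_0>0$ such that
$r_2(x,iy)<0$ for small $y>0$ and $-\varepsilon y^{1/\kappa_2}\le x\le x_0$. Therefore
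\begin{equation}\label{wall}
u(iy)\ge\varepsilon y^{1/\kappa_2}.
\end{equation}

By \eqref{asym}, these half-strips correspond to half-strips of $\RS_1$ with $0<\tau<\beta_1$.
There $x_{1,+}\to\tau/c_1\in(0,b_1)$, so \eqref{taylor} yields
\[
x_{1,+}(\sigma+i\tau)=\tau/c_1+O(e^{(\kappa_1-1)\sigma}).
\]
The function $U=(\tau/c_1-\log|g|)\circ H^{-1}$ is harmonic. By \eqref{flip} and \eqref{asym},
$u-U=O(|w|^\mu)$ for every $\mu<(\kappa_1-1)/\gamma$. If $(\kappa_1-1)/\gamma>1/\kappa_2$, we could
apply Lemma \ref{harm} with $1/\kappa_2<\lambda<\mu<1$, and this would contradict \eqref{wall}. So
$\kappa_2(\kappa_1-1)\le\gamma=\pi/\beta_1$. Exchanging the two worms gives the other inequality
in ii).

\medskip
We now prove ii)$\Rightarrow$i), for arbitrary $\kappa_1,\kappa_2>1$. Put $\gamma=\pi/\beta_1$, so
that
\begin{equation}\label{gam}
\kappa_2(\kappa_1-1)\le\gamma,\qquad\kappa_1(\kappa_2-1)\le1/\gamma.
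\end{equation}
We build a single domain and embed it in $\C^2$ in two ways.

\medskip\noindent\textit{The Domain and Its Two Embeddings.}
Write $\theta_j=\im\zeta_j$. Let $Z$ be the quotient of
$\{\zeta\in\C^2:-\pi/4<\theta_1,\theta_2<5\pi/4\}$ by the translations by integer multiples of
$(-2\pi,2\pi\gamma)$. The maps
\[
\Pi_1(\zeta)=(e^{-i\zeta_2/\gamma},\,e^{\zeta_1+\zeta_2/\gamma}),\qquad
\Pi_2(\zeta)=(e^{-i\zeta_1},\,e^{\gamma\zeta_1+\zeta_2})
\]
are well defined and injective on $Z$, and $\Pi_2\circ\Pi_1^{-1}$ is the map of Example \ref{Ex}.
Let $s=e^{\re(\zeta_1+\zeta_2/\gamma)}$. In the image coordinates $(z,w)$ we have
\begin{equation}\label{coord}
\begin{aligned}
\Pi_1:&\quad|w|=s,&\quad\log|z|&=\theta_2/\gamma,&\quad\arg w&=\theta_1+\log|z|,\\
\Pi_2:&\quad|w|=s^\gamma,&\quad\log|z|&=\theta_1,&\quad\arg w&=\theta_2+\gamma\log|z|.
\end{aligned}
\end{equation}

Choose a smooth function $f$ on $\R$ with $f''>0$ such that
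\[
f(X)=|X|^{\kappa_2}\quad(X\le-1),\qquad f(X)=-X^{1/\kappa_1}\quad(X\ge1).
\]
This is possible because the chord from $(-1,1)$ to $(1,-1)$ has slope $-1$, which lies strictly
between $f'(-1)=-\kappa_2$ and $f'(1)=-1/\kappa_1$. The function $f$ is a decreasing
diffeomorphism of $\R$. Its inverse $f^{-1}(Y)$ equals $|Y|^{\kappa_1}$ for $Y\le-1$ and
$-Y^{1/\kappa_2}$ for $Y\ge1$. Set
\[
p_1=\frac{1+\gamma\kappa_1}{\kappa_1\kappa_2-1},\qquad
p_2=\frac{\kappa_2+\gamma}{\kappa_1\kappa_2-1},
\]
so that $\kappa_1p_2=1+p_1$ and $\kappa_2p_1=\gamma+p_2$. For a small $s_0>0$ define
\[
X=s^{-p_1}\sin\theta_1,\qquad Y=s^{-p_2}\sin\theta_2,\qquad
D=\{\zeta\in Z:s<s_0,\ Y>f(X)\}.
\]
The inequality $Y>f(X)$ is equivalent to $X>f^{-1}(Y)$. Since $X\le s^{-p_1}$ and $Y\le s^{-p_2}$,
it implies
\begin{equation}\label{ang}
\sin\theta_1>-s^{\gamma/\kappa_2},\qquad\sin\theta_2>-s^{1/\kappa_1}.
\end{equation}
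So $\theta_1$ and $\theta_2$ stay close to $[0,\pi]$ on $D$. Moving them toward $\pi/2$, with $s$
fixed, increases $X$ and $Y$. Hence $D\cap\{s<s_1\}$ is connected for every $0<s_1\le s_0$.

\medskip\noindent\textit{Pseudoconvexity.}
We claim that, if $s_0$ is small, the hypersurface $\{Y=f(X),\ s<s_0\}$ is smooth and strictly
pseudoconvex from the side of $D$. There are three regions.

Near a boundary point with $X>1$, the domain is given by $s\sin\theta_1>\varphi(\theta_2)$, where
$\varphi(\theta)=|\sin\theta|^{\kappa_1}$ and $\sin\theta_2$ is small and negative. In local
coordinates, a defining function is
\[
\varphi(\theta_2)e^{-\re\zeta_2/\gamma}-\im e^{\zeta_1}.
\]
Its $\zeta_1$-derivative does not vanish, so nonzero complex tangent vectors have $W_2\neq0$. Its
complex Hessian is $\frac14(\varphi''+\gamma^{-2}\varphi)e^{-\re\zeta_2/\gamma}|W_2|^2$. This is
positive, because
$\varphi''=\kappa_1|\sin\theta_2|^{\kappa_1-2}(\kappa_1-1-\kappa_1\sin^2\theta_2)>0$.

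Near a boundary point with $X<-1$, the domain is given by
$s^\gamma\sin\theta_2>|\sin\theta_1|^{\kappa_2}$. The same computation applies, with the indices
exchanged and $1/\gamma$ in place of $\gamma$.

Finally, let $\zeta^*$ be a boundary point with $|X^*|\le1$; stars denote values at $\zeta^*$. Then
$|Y^*|\le1$. Substitute $\zeta_j=\zeta_j^*+(s^*)^{p_j}\eta_j/\cos\theta_j^*$. As $s^*\to0$, the
defining function $f(X)-Y$ differs from
\[
f(X^*+\im\eta_1)-Y^*-\im\eta_2
\]
by $o(1)$ in $C^2(\{\|\eta\|\le1\})$, uniformly in $\zeta^*$. These functions define strictly
pseudoconvex tubes, uniformly for $|X^*|\le1$, because $f''>0$. The claim follows.

It remains to close the domain off. The function $\psi=\log s+\theta_1^2+\theta_2^2$ is strictly
plurisubharmonic and has no critical points. By Sard's theorem we can choose $c_0<\log s_0$ so that
$\{\psi=c_0\}$ meets $bD$ transversally. The intersection is compact. Near it, take a strictly
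plurisubharmonic defining function for $D$ that depends only on $s,\theta_1,\theta_2$. We round the
corner of $D\cap\{\psi<c_0\}$ by forming the regularized maximum of this function and $\psi-c_0$.
Let $D_0$ be the component of the resulting open set that agrees with $D$ for small $s$.

Put $\D_j=\Pi_j(D_0)$. These domains are bounded, rotation invariant and biholomorphic to each
other. Their boundaries relative to the Stein manifold $\C^*\times\C^*$ are smooth and strictly
pseudoconvex, so the domains are pseudoconvex.

\medskip\noindent\textit{Regularity Along the Annuli.}
Multiply $X>f^{-1}(Y)$ by $s^{1+p_1}=s^{\kappa_1p_2}$. By \eqref{coord} and \eqref{ang}, for small
$|w|$ the domain $\D_1$ is given by $-\pi/4<\gamma\log|z|<5\pi/4$ and
\[
\Phi_1\big(\sin(\gamma\log|z|),w\big)-\im(we^{-i\log|z|})<0.
\]
Here $\Phi_1$ is the function of Lemma \ref{holder} with $g=f^{-1}$, $\kappa=\kappa_1$,
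$\nu=1/\kappa_2$, $q=1+\gamma/\kappa_2$ and $p=p_2$. The hypothesis $q\ge\kappa$ is the first
inequality in \eqref{gam}. So the left side has order $\kappa_1$. On $\{w=0\}$ it is nonnegative,
and it vanishes exactly on the annulus $0\le\log|z|\le\pi/\gamma$. There its differential is
$-\im(e^{-i\log|z|}dw)\neq0$. Thus $\D_1$ is a worm of order $\kappa_1$ and winding
$\pi/\gamma=\beta_1$.

In the same way, multiplying $Y>f(X)$ by $s^{\gamma+p_2}=s^{\kappa_2p_1}$ shows that, for small
$|w|$, the domain $\D_2$ is given by $-\pi/4<\log|z|<5\pi/4$ and
\[
\Phi_2\big(\sin\log|z|,w\big)-\im(we^{-i\gamma\log|z|})<0.
\]
Now $g=f$, $\kappa=\kappa_2$, $\nu=1/\kappa_1$, $q=1+1/(\gamma\kappa_1)$ and $p=p_1/\gamma$, and
$q\ge\kappa$ is the second inequality in \eqref{gam}. So $\D_2$ is a worm of order $\kappa_2$ and
winding $\pi\gamma=\beta_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Inv}]
The number $\alpha_0$ is the positive root of $\alpha(1+\alpha)=1$. For i), take
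$\kappa_1=\kappa_2=1+\alpha$ and $\gamma=1/(\alpha(1+\alpha))$. For ii), take $\kappa_1=k+1$,
$\kappa_2=1+\alpha$ and $\gamma=2k$. In both cases $\gamma>1$ and \eqref{gam} holds. Theorem
\ref{MainThm} gives biholomorphic worms with windings $\pi/\gamma<\pi$ and $\pi\gamma>\pi$, and
Lemma \ref{tri} applies.

For iii), suppose that the windings differ. With $\kappa_1=\kappa_2=1+\alpha_0$, Theorem
\ref{MainThm} gives $\beta_1\le\pi$, $\beta_2\le\pi$ and $\beta_1\beta_2=\pi^2$. Then
$\beta_1=\beta_2$, a contradiction. The last assertion follows from Lemma \ref{tri}.
\end{proof}

\section{Proof of Theorem \ref{Lip}}\label{sec5}

Let $\delta(z)=\dist(z,b\D)$ and $d(z)=\dist(z,\D)$. Since $b\D$ is compact and Lipschitz, there
are $R>0$ and $0<c<1$ with the following property. For each $p\in b\D$ there are a unit vector $\nu$
and a continuous function $h$ on $B(p,2R)$ such that, within this ball,
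\[
\D=\{h<0\},\qquad h(z+t\nu)=h(z)-t,\qquad c|h|\le\delta\le|h|.
\]
We first construct local barriers by gluing translates of $-\log\delta$ over all scales. Inside the
domain, this idea was used by Kerzman and Rosay \cite{KR} and by Demailly \cite{De}.

\begin{lemma}\label{local}
There are $C_0>1$ and $\ell,d_0>0$ such that, for each $p\in b\D$, there is a continuous
plurisubharmonic function $v$ on $B(p,R)\cap\{d<d_0\}$ with $C_0^{-1}d^\ell\le v\le C_0d^\ell$.
\end{lemma}

\begin{proof}
Choose $0<q<1$ with $c/(1-q^2)\ge e^2$, and then $\Lambda>\max(1,-\log(1-q))$. For $k\ge0$ put
$\varepsilon_k=Rq^k$ and
\[
u_k(z)=\Lambda^{-k}\max\Big(0,\ \log\frac{c\,\varepsilon_k}{\delta(z+\varepsilon_k\nu)}-1\Big).
\]
This function is continuous and plurisubharmonic on $B(p,R)\cap\{h<\varepsilon_k\}$. From
$c(\varepsilon_k-h)\le\delta(z+\varepsilon_k\nu)\le\varepsilon_k-h$ we get
\[
u_k=0\ \text{ if }h\le\varepsilon_k/2,\qquad
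u_k\ge\Lambda^{-k}\ \text{ if }h\ge\varepsilon_{k+2},\qquad
u_k<\Lambda^{1-k}\ \text{ if }h\le\varepsilon_{k+1}.
\]
On $B(p,R)\cap\{h<\varepsilon_1\}$ define
\[
v(z)=\max\{u_k(z):h(z)<\varepsilon_{k+1}\}.
\]
For $k\ge1$ we have $u_k<u_{k-1}$ near $\{h=\varepsilon_{k+1}\}$. Hence $v$ is continuous and
plurisubharmonic on $\{h>0\}$.

If $\varepsilon_{k+2}\le h<\varepsilon_{k+1}$, then $v\ge\Lambda^{-k}$, and only the indices
$j\le k$ with $q^{k+1-j}>1/2$ contribute to the maximum. So $v$ is comparable to $\Lambda^{-k}$
there. Thus $v$ is comparable to $d^\ell$, where $\Lambda=q^{-\ell}$. On $\{h\le0\}$ we have $v=0$.
At these points $v$ is continuous, and the sub-mean value inequality is trivial. Take
$d_0=c\,\varepsilon_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lip}]
Cover $b\D$ by finitely many balls $B(p_i,R/2)$ with $p_i\in b\D$, and let $v_i$ be the
corresponding functions from Lemma \ref{local}. Choose smooth functions $\chi_i\le0$ on $\C^n$ with
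$\chi_i=0$ on $B(p_i,R/2)$ and $\chi_i<-4\log C_0$ near $bB(p_i,R)$. Let $\phi$ satisfy \eqref{PT},
and put $\psi_i=\chi_i+\phi/2$. If $M$ is large, then on a neighborhood of $b\D$,
\[
\Lev_{\psi_i}(z;W)\ge\tfrac12|W(\phi)|^2+2|W(\chi_i)|^2\ge|W(\psi_i)|^2.
\]
This says that $-e^{-\psi_i}$ is plurisubharmonic. The function $(x,y)\mapsto x^2/(-y)$ is convex
and nondecreasing in each variable on $\{x\ge0,\ y<0\}$. It follows that $v_i^2e^{\psi_i}$ is
plurisubharmonic.

On a thin neighborhood of $b\D$ set
\[
V(z)=\max\{v_i(z)^2e^{\psi_i(z)}:z\in B(p_i,R)\}.
\]
Near $bB(p_i,R)$ the $i$-th term is at most $C_0^{-2}d^{2\ell}e^{\phi/2}$. This is at most the
$j$-th term for any $j$ with $z\in B(p_j,R/2)$. So $V$ is continuous and plurisubharmonic, and it
is comparable to $d^{2\ell}$. It vanishes on $\D$ where it is defined, so it extends by zero to all
of $\D$. For small $\varepsilon>0$, the set $\{V<\varepsilon\}$ is relatively compact in the domain
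of $V$ and is therefore pseudoconvex. These sets contain $\Dc$ and shrink to it.
\end{proof}

\end{document}
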